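# Maximal omnitigs from two spanning trees: a short proof of the linear-time theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cairo, Rizzi, Tomescu and Zirondelli proved that the maximal omnitigs of a strongly connected graph with $n$ nodes and $m$ arcs have a representation of size $O(m)$, built on walks of total length $O(n)$ and computable in $O(m)$ time. We give a short proof of the full theorem. The walks are read off an arbitrary spanning out-tree, an arbitrary spanning in-tree and four cycles, without testing any walk for being an omnitig. A sliding window then locates the maximal omnitigs. The structural part of the proof uses no outside result. The algorithmic part uses only the classical linear-time construction of dominator trees.

## 1. Introduction

Throughout, $G$ is a strongly connected directed graph with $n$ nodes and $m\ge1$ arcs. Loops and parallel arcs are allowed. As in [6], $G$ is not a single cycle, since in a cycle every walk is an omnitig and none is maximal. Thus $m>n$.

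An arc $e$ goes from its tail $t(e)$ to its head $h(e)$. Walks are written as sequences of arcs, $|W|$ is the number of arcs of $W$, and subwalks are contiguous. A *path* repeats no node. A *cycle* is a nonempty closed walk that repeats no node except that it ends where it starts.

An arc is a *join arc* if another arc has the same head, and a *split arc* if another arc has the same tail. Every cycle contains a join arc and a split arc, as otherwise it would be all of $G$.

The *univocal extension* $U(W)$ of a walk $W$ is obtained as follows. While the first node has exactly one incoming arc, prepend that arc. While the last node has exactly one outgoing arc, append that arc. Both processes stop, by the preceding remark.

A walk $e_0\dots e_\ell$ is an *omnitig* if

> $(*)$ for all $0\le i<j\le\ell$, every nonempty walk from $t(e_j)$ to $h(e_i)$ contains $e_i$ or $e_j$.

The definition in [6, 12] forbids a nonempty path or cycle from $t(e_j)$ to $h(e_i)$ whose first arc is not $e_j$ and whose last arc is not $e_i$. The two definitions agree: such a path or cycle avoids both arcs, and a shortest nonempty walk avoiding both arcs is such a path or cycle. An omnitig is *maximal* if no arc can be added at either end to give an omnitig.

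**Theorem.** *In $O(m)$ time one can compute*

- *a set $\mathcal M$ of walks of total length less than $8n$,*
- *a list $\mathcal I$ of fewer than $8n$ subwalks of walks of $\mathcal M$, each given by its two end positions, and*
- *a set $\mathcal F$ of arcs,*

*such that the walks $U(K)$, for $K\in\mathcal I\cup\mathcal F$, are exactly the maximal omnitigs of $G$, each listed once.*

This is Theorem 1 of [6], with an explicit constant. The walks of $\mathcal M$ constructed there are called maximal macrotigs. Ours are in general different walks, with all the properties that the theorem asserts.

### Previous work

Tomescu and Medvedev [12] introduced omnitigs and showed that they are the walks common to all closed arc-covering walks. Cairo, Medvedev, Obscura Acosta, Rizzi and Tomescu [5] listed the maximal omnitigs in $O(nm)$ time and showed that their total length can be $\Theta(nm)$.

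The theorem above is due to Cairo, Rizzi, Tomescu and Zirondelli [6], and theirs is the only proof we know. Its arXiv version has more than twenty auxiliary statements and proceeds in four stages.

1. Three transformations make the graph compressed and of bounded degree. They must later be undone.
2. The nodes are partitioned into macronodes. The X- and Y-intersection properties are used to grow micro omnitigs and to merge them into microtigs.
3. Microtigs are merged into macrotigs along one of two classes of bivalent arcs. The analysis uses an acyclicity lemma from [5].
4. An extension property reduces omnitig tests to queries in the data structure of Georgiadis, Italiano and Parotsidis [7], which is built on dominator trees and loop nesting forests.

Later work on the hydrostructure [3] and on cut paths [4] gives a simple $O(m)$-time test for *one* walk, but no linear-time identification of all maximal omnitigs. Two dominator trees are used in [10, 11] to find safe *sequences*, which need not be contiguous, for covers by source-to-sink paths or walks. The complexity of the omnitig algorithm is one of the reasons given in [9] for its not being used in practice.

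### What is new

The contribution is the proof, which needs none of the four stages above. It has two new ingredients.

- **A direct construction of $\mathcal M$** from arbitrary spanning trees (Lemma 3). We do not require the walks of $\mathcal M$ to be canonical, or to contain each relevant subwalk only once. Maximality is decided afterwards by comparing lengths (Lemma 4).
- **A test for omnitigs by dominance from one fixed root** (Lemma 5).

Several ideas are borrowed, although everything we need about omnitigs is proved below. The cycle argument of Lemma 1 appears in [5, 6], and a two-pointer scan appears in [6]. Cores are the nontrivial hearts of [3], and Lemma 2 is a form of the cut-path property of [3, 4]. Examining $G$ and its reverse from one root is how strong bridges are found in [8].

The only result we use without proof is the following. It is needed only in Section 6, and it is already part of the data structure used in [6].

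**Dominator theorem** [1, 2]. *Let every node of a directed graph be reachable from a node $r$. There is a tree on the nodes, rooted at $r$, in which $y$ lies in the subtree of $x$ if and only if every walk from $r$ to $y$ visits $x$. This tree can be computed in linear time.*

## 2. Cores

Three facts are immediate from $(*)$.

- **(F1)** A nonempty subwalk of an omnitig is an omnitig.
- **(F2)** The condition for a pair $i<j$ holds automatically unless $e_i$ is a join arc and $e_j$ is a split arc. In particular, if $W$ is an omnitig then so is $U(W)$.
- **(F3)** Reversing all arcs preserves omnitigs and exchanges join arcs with split arcs. The word "symmetric" always refers to this reversal.

A *core* is an omnitig $e_0\dots e_\ell$ with $\ell\ge1$ such that $e_0$ is a join arc and $e_\ell$ is a split arc. The *inner nodes* of a walk $e_0\dots e_\ell$ are
$$v_i=h(e_{i-1})=t(e_i),\qquad 1\le i\le \ell .$$

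Every arc of $G$ lies on a cycle. So for every join arc $f$, some cycle through $h(f)$ avoids $f$: take a cycle through another arc entering $h(f)$. Symmetrically, for every split arc $g$, some cycle through $t(g)$ avoids $g$.

**Lemma 1.** *Let $K=e_0\dots e_\ell$ be a core. Let $C$ be any cycle that starts at $h(e_0)$ and avoids $e_0$. Let $D$ be any cycle that starts at $t(e_\ell)$ and avoids $e_\ell$. Then $e_1\dots e_\ell$ is a prefix of $C$, and $e_0\dots e_{\ell-1}$ is a suffix of $D$.*

*Consequently, the inner nodes of a core are distinct. Of two cores with the same first arc, one is a prefix of the other. Of two cores with the same last arc, one is a suffix of the other.*

*Proof.* Suppose that $j\ge1$ and $t(e_j)$ lies on $C$, as it does for $j=1$. The nonempty suffix of $C$ starting at $t(e_j)$ ends at $h(e_0)$ and avoids $e_0$. By $(*)$ it contains $e_j$. By induction, $e_1\dots e_\ell$ is a prefix of $CCC\cdots$. Symmetrically, $e_0\dots e_{\ell-1}$ is a suffix of $\cdots DDD$.

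In particular, $e_0$ and $e_\ell$ each occur only once in $K$. If $\ell>|C|$ we would have $e_\ell=e_{\ell-|C|}$, so $\ell\le|C|$. Symmetrically, $\ell\le|D|$. ∎

Consider a walk $e_0\dots e_\ell$ with distinct inner nodes. An *entry* is an arc that enters some $v_i$ and differs from $e_{i-1}$. An *exit* is an arc that leaves some $v_i$ and differs from $e_i$. By distinctness, none of $e_0,\dots,e_{\ell-1}$ is an entry, and none of $e_1,\dots,e_\ell$ is an exit.

**Lemma 2.** *Let $K=e_0\dots e_\ell$ be a core. Every walk that starts with an exit of $K$ and ends with an entry of $K$ contains $K$ as a subwalk.*

*Proof.* Let $Z$ be a shortest subwalk of the given walk that starts with an exit and ends with an entry. Only the first arc of $Z$ is an exit, and only its last arc is an entry.

Suppose that $Z$ contains some $e_k$. If $k<\ell$, then $e_k$ is not an entry, so another arc follows it in $Z$. That arc is not an exit, so it is $e_{k+1}$. Symmetrically, if $k>0$ then $e_k$ is preceded in $Z$ by $e_{k-1}$. Hence $Z$ contains $K$.

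Suppose instead that $Z$ contains no arc of $K$. Say it goes from $v_j$ to $v_i$. If $i\le j$, then $Z$ violates $(*)$ for $e_{i-1}$ and $e_j$. If $i>j$, write the cycle of Lemma 1 as $C=e_1\dots e_\ell C'$. Then $Ze_i\dots e_\ell C'$ goes from $t(e_j)$ to $h(e_0)$ and avoids both $e_0$ and $e_j$, again violating $(*)$. ∎

## 3. Covering all cores

**Lemma 3.** *In $O(m)$ time one can compute a set $\mathcal M$ of walks, of total length less than $8n$, such that every core is a subwalk of a walk of $\mathcal M$.*

*Proof.* Fix a node $r$ with at least two incoming arcs. Every core $K=e_0\dots e_\ell$ has at least one of three types.

1. The node $r$ is not an inner node of $K$, and every walk that starts at $r$ and ends with an entry contains $K$.
2. The node $r$ is not an inner node of $K$, and every walk that starts with an exit and ends at $r$ contains $K$.
3. The node $r$ is an inner node of $K$.

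Indeed, suppose that $K$ has none of these types. Then some walk $X$ from an exit to $r$, and some walk $Y$ from $r$ to an entry, do not contain $K$. By Lemma 2, $XY$ contains $K$. This occurrence has arcs in both $X$ and $Y$, so $r$ is an inner node, a contradiction.

**Type 1.** Take any spanning tree $T$ directed away from $r$. For $v\ne r$, let $p(v)$ be the tree arc entering $v$. For an arc $a$, let $T(a)$ be the tree path from $r$ to $t(a)$, followed by $a$. This walk leaves each node at most once.

Working down from the root, assign a non-tree arc $z(v)$ to each node $v$:
$$z(v)=\begin{cases}\text{any non-tree arc entering }v,&\text{if there is one,}\\ z(\text{parent of }v),&\text{otherwise.}\end{cases}$$
The first case applies at $r$. For each $v\neq r$ such that $T(z(v))$ has an arc leaving $v$, *glue* that arc after $p(v)$.

At most one pair is glued at each node, so each arc has at most one arc glued after it and at most one before it. The depth of the tail increases along glued arcs. Hence the at most $n-1$ glued pairs link up into arc-disjoint walks. A walk formed by $q\ge1$ pairs has $q+1\le2q$ arcs, so the total length is at most $2(n-1)$. Put these walks in $\mathcal M$.

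This takes $O(m)$ time. An arc $a$ lies on $T(z(v))$ exactly when $a=z(v)$, or $a$ is a tree arc and $t(z(v))$ is in the subtree of $h(a)$. With preorder numbers this is a constant-time test, and we apply it to each arc leaving $v$.

Now let $K$ have type 1. Since $e_0$ is a join arc, $K$ has an entry $a$ with head $v_1$. The walk $T(a)$ contains $K$, and all its arcs except possibly the last are tree arcs. So $e_{i-1}=p(v_i)$ for $1\le i\le\ell$, and the entries of $K$ are exactly the non-tree arcs entering its inner nodes.

It follows by induction that every $z(v_i)$ is an entry. Indeed, $z(v_1)$ enters $v_1$, and for $i>1$ the arc $z(v_i)$ either enters $v_i$ or equals $z(v_{i-1})$. Therefore $T(z(v_i))$ contains $K$, and so leaves $v_i$ by $e_i$. Thus $e_i$ is glued after $e_{i-1}$ for every $i$, and $K$ lies in one of our walks.

**Type 2.** Apply the same construction in the reversed graph. This adds at most $2(n-1)$ to the total length.

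**Type 3.** Take two cycles $C_1,C_2$ that start at $r$ and have different last arcs. For $k=1,2$, let $g_k$ be the first split arc of $C_k$, and let $B_k$ be the suffix of $C_k$ starting with $g_k$. Let $D_k$ be a cycle that starts at $t(g_k)$ and avoids $g_k$. Put $D_1B_1$ and $D_2B_2$ in $\mathcal M$. These walks are found by four graph searches and have total length at most $4n$.

Let $K$ have type 3, with $v_i=r$. Then $e_{i-1}\dots e_\ell$ is a core, and some $C_k$ avoids $e_{i-1}$. By Lemma 1, $e_i\dots e_\ell$ is a prefix of $C_k$. Since $e_\ell$ is a split arc, we have $g_k=e_j$ for some $j\ge i$, and $e_j\dots e_\ell$ is a prefix of $B_k$. Also $e_0\dots e_j$ is a core, so by Lemma 1 the walk $e_0\dots e_{j-1}$ is a suffix of $D_k$. Hence $K$ is a subwalk of $D_kB_k$. ∎

## 4. Which extensions are maximal

A *strand* is a walk in which the first arc, and no later arc, is a split arc, and the last arc, and no earlier arc, is a join arc. It may be a single arc. A strand $K$ is an omnitig by (F2). If $g$ is its first arc, then $U(K)=U(g)$.

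For a join arc $f$, let $\alpha(f)$ be the greatest length of a core starting with $f$. For a split arc $g$, let $\beta(g)$ be the greatest length of a core ending with $g$. In both cases the value is $1$ if there is no such core.

**Lemma 4.** *The maximal omnitigs are exactly the walks $U(K)$ where $K$ is*

- *(a) a core with first arc $f$ and last arc $g$ such that $\alpha(f)=\beta(g)=|K|$, or*
- *(b) a strand with first arc $g$ and last arc $f$ such that $\alpha(f)=\beta(g)=1$.*

*Different choices of $K$ give different walks.*

*Proof.* A maximal omnitig $W$ has a join arc, since otherwise (F2) would let us append an arc. Symmetrically, it has a split arc. Let $K$ be the subwalk whose ends are the first join arc and the last split arc of $W$. If the former comes strictly before the latter, $K$ is a core. Otherwise $K$ is a strand. No join arc precedes $K$ in $W$ and no split arc follows it, so $W$ is a subwalk of the omnitig $U(K)$. By maximality, $W=U(K)$.

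Conversely, let $K$ be any core or strand, with ends $f$ and $g$ named as in the statement. These ends are the first join arc and the last split arc of the omnitig $U(K)$. So $U(K)$ determines $K$.

It remains to decide when $U(K)$ is maximal. Put $P=K$ if $K$ is a core, and $P=f$ if $K$ is a strand. Let $R$ be the walk that $U$ appends to $K$. Then $U(K)$ consists of non-join arcs followed by $PR$.

Any arc $b$ leaving the last node of $U(K)$ is a split arc. So by (F1) and (F2), $U(K)b$ is an omnitig if and only if $PRb$ is a core. In that case $\alpha(f)>|P|$.

In the other direction, suppose that $\alpha(f)>|P|$. The longest core starting with $f$ has $P$ as a proper prefix, by Lemma 1. Since $R$ has no split arc, this core must continue along $R$ and cannot end within $R$. So it has a prefix $PRb$, which is a core.

Thus $U(K)$ has no extension to the right if and only if $\alpha(f)=|P|$. Symmetrically, it has no extension to the left if and only if $\beta(g)$ equals $|K|$ for a core, or $1$ for a strand. ∎

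Lemmas 3 and 4 already show that the representation exists. To find it in linear time, we need to compute $\alpha$ and $\beta$.

## 5. Recognizing cores

**Lemma 5.** *Fix any node $r$. Let $W=e_0\dots e_\ell$, with $\ell\ge1$, be a walk with distinct inner nodes that starts with a join arc and ends with a split arc. Then $W$ is a core if and only if at least one of the following holds.*

- *(A) Every walk that starts at $r$ and ends with an entry contains $e_\ell$.*
- *(B) Every walk that starts with an exit and ends at $r$ contains $e_0$.*

*Proof.* Suppose that both conditions fail. Take a walk $X$ from an exit to $r$ that avoids $e_0$, and a walk $Y$ from $r$ to an entry that avoids $e_\ell$. An occurrence of $W$ in $XY$ can neither start in $X$ nor end in $Y$, so there is none. By Lemma 2, $W$ is not a core.

For the converse, assume by symmetry that (A) holds. We use two observations.

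- A walk from $r$ that avoids $e_\ell$ contains no entry. This is (A) applied to its prefixes.
- A walk that contains no entry and ends at $v_\ell$, when read backwards, follows $e_{\ell-1},e_{\ell-2},\dots,e_0$ until either the walk or this list runs out.

Take a path from $r$ to $v_\ell$, and then go $\ell$ times around a cycle through $v_\ell$ that avoids $e_\ell$. This walk avoids $e_\ell$, so by the observations it ends with $e_0\dots e_{\ell-1}$. Hence each inner node $v_j$ is reached from $r$ by a walk $Y_j$ that avoids $e_\ell$.

To verify $(*)$, let $i<j$, and let $Z$ be a nonempty walk from $t(e_j)=v_j$ to $h(e_i)$ that avoids $e_i$. Its last arc is an entry. By (A) applied to $Y_jZ$, the walk $Z$ contains $e_\ell$. Let $Z'$ be the part of $Z$ before the first occurrence of $e_\ell$.

The walk $Y_jZ'$ avoids $e_\ell$, so $Z'$ goes from $v_j$ to $v_\ell$ and contains no entry. Read backwards, $Z'$ follows $W$. Since the inner nodes are distinct, it cannot stop before reaching $v_j$. Thus $Z'e_\ell$ ends with $e_j\dots e_\ell$, and $Z$ contains $e_j$. ∎

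## 6. Proof of the theorem

**Step 1: preprocessing.** Compute $\mathcal M$ by Lemma 3. Subdivide every arc of $G$ by a new node, which we identify with that arc. Compute the dominator tree of the resulting graph from $r$, and number it in preorder.

Condition (A) says that all entries lie in the subtree of $e_\ell$. The numbers in a subtree form an interval. So (A) can be checked in constant time from the smallest and the largest number of an entry.

For each arc $e$, store the smallest number $\mathrm{lo}(e)$ and the largest number $\mathrm{hi}(e)$ of an arc other than $e$ with head $h(e)$. Use $+\infty$ and $-\infty$ if there is no such arc. These values are obtained from the two smallest and the two largest numbers of the arcs entering each node. For a walk $e_0\dots e_\ell$, the two numbers needed to check (A) are
$$\min_{0\le k<\ell}\mathrm{lo}(e_k)\qquad\text{and}\qquad\max_{0\le k<\ell}\mathrm{hi}(e_k).$$
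Do the same in the reversed graph for (B). This step takes $O(m)$ time.

**Step 2: scanning.** Process each walk $x_1\dots x_q$ of $\mathcal M$ as follows.

```
i := 1
for j := 1 to q:
    if x_j is a split arc:
        while i < j and x_i ... x_j is not a core:
            i := i + 1
        if i < j:
            record (i, j)
```

A position $i$ discarded at time $j$ cannot start a core ending at any position $j'\ge j$, because by (F1) its prefix $x_i\dots x_j$ would be a core. So for each position $j$, the scan records the longest core of this walk that ends there, if there is one.

The scan makes at most $2q$ tests. By Lemmas 1 and 5, the window $x_i\dots x_j$ is a core exactly when it starts with a join arc, ends with a split arc, has distinct inner nodes, and satisfies (A) or (B). Both ends of the window move only to the right, so each test takes amortized constant time:

- For distinctness, keep for each node a counter of its inner occurrences in the window, and keep the number of counters that exceed one.
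- Conditions (A) and (B) need two sliding minima and two sliding maxima. For a minimum, use the standard double-ended queue of the positions whose value is smaller than all later values in the current range. Its front gives the minimum, and each position is inserted once and removed at most once. Maxima are handled in the same way.

All scans together therefore take $O(n)$ time.

By Lemma 3, every core occurs in $\mathcal M$. So keeping one longest record for each split arc $g$ gives $\beta(g)$. When $\beta(g)>1$, it also gives the end positions of one occurrence of the longest core $L_g$ ending with $g$. This core is unique by Lemma 1. The symmetric scans give $\alpha$.

**Step 3: output.** For each split arc $g$ with $\beta(g)>1$, put the stored occurrence of $L_g$ in $\mathcal I$ if its first arc $f$ satisfies $\alpha(f)=\beta(g)$. These occurrences end at different positions of $\mathcal M$, so $|\mathcal I|<8n$.

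Next, partition the arcs of $G$ into the maximal walks whose inner nodes all have in-degree and out-degree one. This takes $O(m)$ time. The strands are the walks of this partition that start with a split arc $g$ and end with a join arc $f$. For each strand with $\alpha(f)=\beta(g)=1$, put $g$ in $\mathcal F$.

By Lemma 4, the univocal extensions of the members of $\mathcal I\cup\mathcal F$ are exactly the maximal omnitigs, each listed once. The total time is $O(m)$. ∎

## 7. Two remarks

**The corollaries of [6] follow.** Each $U(K)$ can be written out in time proportional to its length, so all maximal omnitigs can be listed in time $O(m)$ plus their total length.

The term $O(m)$ is absorbed by the output. An omnitig consists of a prefix with no join arc, a suffix with no split arc, and at most one core or single arc between them. The first two parts contain no cycle, and a core has at most $n+1$ arcs. So omnitigs have bounded length, every arc extends to a maximal omnitig, and the total output length is at least $m$.

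The lengths of all maximal omnitigs can be found in $O(m)$ time without listing them. The number of arcs that $U$ appends at a node is $0$ if the node has several outgoing arcs. Otherwise it is one more than the value at its successor. These numbers, and the symmetric ones, can be tabulated in $O(n)$ time.

**Why a connectivity subroutine is needed.** Any algorithm for the theorem also finds, in linear time, the strong bridges of a strongly connected graph $H$. These are the arcs whose deletion destroys strong connectivity, a problem solved in [8] by flow-graph methods of the same kind as the dominator theorem.

To see this, fix a node $r$ of $H$. Replace each arc $e=(u,v)$ by a new node $w_e$ and four arcs:
$$f_e=(u,w_e),\qquad g_e=(w_e,v),\qquad (v,w_e),\qquad (w_e,r).$$
A cycle through $w_e$ that avoids $f_e$ and $g_e$ exists exactly when some path from $r$ to $v$ avoids $w_e$. Such a path can cross another new node $w_{e'}$ only by $f_{e'}g_{e'}$. Hence $f_eg_e$ is an omnitig if and only if $r$ cannot reach $v$ in $H-e$.

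Since $U$ never prepends a join arc or appends a split arc, $f_eg_e$ is an omnitig exactly when it occurs inside a member of $\mathcal I$. One sweep over $\mathcal M$ decides this for all $e$. Finally, $e$ is a strong bridge exactly when, in $H-e$, either $r$ cannot reach $v$ or $u$ cannot reach $r$. So running the reduction on $H$ and on its reverse finds all strong bridges.

## References

1. S. Alstrup, D. Harel, P. W. Lauridsen, M. Thorup. Dominators in linear time. *SIAM J. Comput.* 28(6):2117–2132, 1999.
2. A. L. Buchsbaum, L. Georgiadis, H. Kaplan, A. Rogers, R. E. Tarjan, J. R. Westbrook. Linear-time algorithms for dominators and other path-evaluation problems. *SIAM J. Comput.* 38(4):1533–1573, 2008.
3. M. Cairo, S. Khan, R. Rizzi, S. Schmidt, A. I. Tomescu, E. C. Zirondelli. The hydrostructure: a universal framework for safe and complete algorithms for genome assembly. arXiv:2011.12635.
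4. M. Cairo, S. Khan, R. Rizzi, S. Schmidt, A. I. Tomescu, E. C. Zirondelli. Cut paths and their remainder structure, with applications. *STACS 2023*. arXiv:2210.07530.
5. M. Cairo, P. Medvedev, N. Obscura Acosta, R. Rizzi, A. I. Tomescu. An optimal $O(nm)$ algorithm for enumerating all walks common to all closed edge-covering walks of a graph. *ACM Trans. Algorithms* 15(4), 2019.
6. M. Cairo, R. Rizzi, A. I. Tomescu, E. C. Zirondelli. Genome assembly, from practice to theory: safe, complete and linear-time. *ICALP 2021*, LIPIcs 198, 43:1–43:18. arXiv:2002.10498.
7. L. Georgiadis, G. F. Italiano, N. Parotsidis. Strong connectivity in directed graphs under failures, with applications. *SODA 2017*; *SIAM J. Comput.* 49(5), 2020.
8. G. F. Italiano, L. Laura, F. Santaroni. Finding strong bridges and strong articulation points in linear time. *Theoret. Comput. Sci.* 447:74–84, 2012.
9. S. Schmidt, S. Toivonen, P. Medvedev, A. I. Tomescu. Applying the safe-and-complete framework to practical genome assembly. *WABI 2024*, LIPIcs 312, article 8.
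10. F. Sena, R. Rizzi, A. I. Tomescu. Safe sequences via dominators in DAGs for path-covering problems. arXiv:2411.03871.
11. F. Sena, A. I. Tomescu. Fast and flexible flow decompositions in general graphs via dominators. arXiv:2511.19153.
12. A. I. Tomescu, P. Medvedev. Safe and complete contig assembly through omnitigs. *J. Comput. Biol.* 24(6):590–602, 2017.
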